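\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\bbbt}{\mathbb{T}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\scrt}{\mathscr{T}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}

\begin{document}

\title{$q$-invariance of quantum quaternion spheres by polar decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Saurabh says that the $C^*$-algebra $C(H_q^{2n})$ of the quantum
quaternion sphere is isomorphic to that of the odd dimensional quantum sphere
$S_q^{4n-1}$, and hence does not depend on $q\in[0,1)$. The original proof goes
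through homogeneous $C^*$-extension theory and $K$-theory. We give a short proof
from the defining relations. We compress each generator to the joint kernel of the
adjoints of the preceding generators and take the polar part. One norm identity
shows that the resulting partial isometries lie in the algebra and satisfy
Cuntz--Krieger relations, and a geometric series shows that they generate it. The
isomorphism is explicit, and the same argument covers all the intermediate
quotients $C_k^{2n}$.
\end{abstract}

{\bf AMS Subject Classification No.:} 58B34, 46L05, 46L65

\section{Introduction}

Odd dimensional spheres are homogeneous spaces of both the unitary and the
symplectic groups, and this leads to two different quantizations. The group
$SU_q(k)$ gives the spheres $S_q^{2k-1}$ of Vaksman \& Soibelman (\cite{VakSoi}).
Sheu (\cite{She}) showed that their $C^*$-algebras do not depend on $q$, and Hong
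\& Szyma\'nski (\cite{HonSzy}) identified them with a graph algebra; see \cite{DAn}
for a survey. The group $SP_q(2n)$ gives the quantum quaternion sphere
$H_q^{2n}=SP_q(2n)/SP_q(2n-2)$, whose $C^*$-algebra was described by generators
$z_1,\dots,z_{2n}$ and relations in \cite{Sau1}.

Saurabh (\cite{Sau2}) proved that $C(H_q^{2n})$ is isomorphic to $C(S_q^{4n-1})$.
More precisely, he considered the images $C_k^{2n}$, $1\leq k\leq 2n$, of
$C(H_q^{2n})$ under a natural family of representations and proved that
$C_k^{2n}\cong C(S_0^{2k-1})$. This leaves two questions.
\begin{enumerate}
\item Which elements of $C(H_q^{2n})$ correspond to the generators of
$C(S_0^{4n-1})$?
\item Can the isomorphism be deduced directly from the defining relations?
\end{enumerate}
We answer both, and obtain in this way an elementary proof of the full theorem.

The proof in \cite{Sau2} views $C_{k+1}^{2n}$ as a homogeneous extension of
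$C_k^{2n}$ by $C(\bbbt)\otimes\clk$ in the sense of Pimsner, Popa \& Voiculescu
(\cite{PimPopVoi}). It computes the group of all such extensions, using
$KK$-theory, the corona factorization property and quantum double suspensions. It
then locates $C_{k+1}^{2n}$ in that group by means of the irreducible
representations and the $K$-groups found in \cite{Sau1}. In the wider setting of
compact semisimple Lie groups, Giselsson (\cite{Gis}) proved $q$-independence of
$C(G_q)$ for $q\in(0,1)$ by a lifting argument, and the limits at $q=0$ have been
described by higher rank graphs and groupoids in \cite{MatYun} and \cite{SimYun}.
None of these results is needed here.

The method closest to ours is that of Hong \& Szyma\'nski. The idea of producing
Cuntz--Krieger generators by polar decomposition is taken from their work, and our
series (\ref{series}) is a counterpart of the series by which they recover the last
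generator of $C(S_q^{2k-1})$. Mikkelsen (\cite{Mik}) adapted their method to the
symplectic relations with $n-1$ of the generators equal to zero, which in our
setting is the proper quotient $C_{n+1}^{2n}$. In both cases the generators act as
weighted shifts and one can compute with them directly. In $C(H_q^{2n})$ some
generators are sums of several weighted shifts, because of the extra terms in the
relations (\ref{c5}) and (\ref{c7}).

Our main observation is that, on suitable vectors, these extra terms add up to a
square. Let $P_i$ be the projection onto $\bigcap_{j<i}\ker z_j^*$. The resulting
identity (\ref{key}) shows that $P_iz_i$ is bounded below on the range of $P_i$, so
its polar part $v_i$ belongs to the algebra. In Section 2 we show that under such a
lower bound the $v_i$ satisfy the relations of the sphere at $q=0$. In Section 3 we
give a criterion by which the $v_i$ generate the algebra; it needs no formula for
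the $z_i$ in terms of the $v_i$. In Section 4 we check the hypotheses and prove the
theorem. Apart from basic $C^*$-algebra theory, we quote only the gauge-invariant
uniqueness theorem and the existence of the representations that define $C_k^{2n}$.

A word on notation. On $L_2(\bbn)$, with standard basis $\{e_m\}$, we write $S$ for
the left shift, $N$ for the operator $e_m\mapsto me_m$ and $p$ for the projection
onto $\mathbb{C}e_0$. The Toeplitz algebra $C^*(S)$ is denoted by $\scrt$, the
compact operators by $\clk$, and the coordinate function on the circle $\bbbt$ by
$t$. Ideals are closed and two-sided, and actions of $\bbbt$ are strongly
continuous. We take $q\in(0,1)$ except where $q=0$ is mentioned.

\section{Cuntz--Krieger families}

For $q\in[0,1)$, the algebra $C(S_q^{2k-1})$ is the universal unital $C^*$-algebra
with generators $w_1,\dots,w_k$ and relations
\begin{equation}\label{VS}
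\begin{aligned}
 w_iw_j&=qw_jw_i \quad (i>j), & w_i^*w_j&=qw_jw_i^* \quad (i\neq j),\\
 w_i^*w_i&=w_iw_i^*+(1-q^2)\sum_{l>i}w_lw_l^*, \qquad & \sum_{i=1}^k w_iw_i^*&=1.
\end{aligned}
\end{equation}

\begin{dfn}
Partial isometries $v_1,\dots,v_k$ in a unital $C^*$-algebra form a
\emph{triangular family} if
\[
 \sum_{j=1}^k v_jv_j^*=1 \qquad\mbox{and}\qquad
 v_i^*v_i=\sum_{j\geq i}v_jv_j^* \quad (1\leq i\leq k).
\]
\end{dfn}

The ranges of such $v_i$ are mutually orthogonal. Hence $v_i^*v_j=0$ for $i\neq j$
and $v_iv_j=v_i(v_i^*v_i)v_j=0$ for $i>j$, so that (\ref{VS}) holds with $q=0$.
Conversely, (\ref{VS}) with $q=0$ gives $w_i=\sum_l w_lw_l^*w_i=w_iw_i^*w_i$, so the
$w_i$ form a triangular family. Thus $C(S_0^{2k-1})$ is the universal Cuntz--Krieger
algebra of the $k\times k$ matrix whose $(i,j)$ entry is $1$ for $j\geq i$ and $0$
otherwise. For this matrix, the gauge-invariant uniqueness theorem of an Huef \&
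Raeburn reads as follows.

\begin{thm}[{\cite[Theorem 2.3]{HueRae}}]\label{uniqueness}
Let $v_1,\dots,v_k$ be a triangular family in a unital $C^*$-algebra $A$, with every
$v_i$ nonzero. Suppose that $\bbbt$ has an action $\gamma$ on $A$ such that
$\gamma_\lambda(v_i)=\lambda v_i$ for all $\lambda\in\bbbt$ and all $i$. Then the
homomorphism $C(S_0^{2k-1})\rightarrow A$, $w_i\mapsto v_i$, is injective.
\end{thm}

For example, the theorem applies to the elements
$p^{\otimes(i-1)}\otimes S^*\otimes1\otimes\cdots\otimes1$ ($i<k$) and
$p^{\otimes(k-1)}\otimes t$ of $\scrt^{\otimes(k-1)}\otimes C(\bbbt)$. So our
$C(S_0^{2k-1})$ agrees with the concrete algebra used in \cite{Sau2}.

\subsection{The projections $P_i$ and the partial isometries $v_i$}

Let $A$ be a $C^*$-algebra of operators on a Hilbert space $\clh$, generated by
elements $z_1,\dots,z_k$ with $\sum_iz_iz_i^*=1$. For $1\leq i\leq k+1$, put
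\[
 \clh_i=\bigcap_{j<i}\ker z_j^*
\]
and let $P_i$ be the projection onto $\clh_i$. Then
$1=P_1\geq P_2\geq\cdots\geq P_{k+1}=0$. Consider the following two conditions.
\begin{itemize}
\item[(A1)] $z_i^*\clh_i\subset\clh_i$ for $1\leq i\leq k$.
\item[(A2)] There is $\delta>0$ such that
$\big\|\sum_{j}z_j\xi_j\big\|^2\geq\delta\sum_{j}\|\xi_j\|^2$ for all
$\xi_1\in\clh_1,\dots,\xi_k\in\clh_k$.
\end{itemize}

\begin{ppsn}\label{family}
Assume {\rm (A1)} and {\rm (A2)}. Put $y_i=P_iz_i$ and let $v_i$ be the partial
isometry in the polar decomposition of $y_i$. Then $y_i=P_iy_iP_i$, the operator
$y_i^*y_i+1-P_i$ is invertible, and
\begin{equation}\label{recursion}
 v_i=y_i\,(y_i^*y_i+1-P_i)^{-1/2},\qquad v_i^*v_i=P_i,\qquad P_{i+1}=P_i-v_iv_i^*.
\end{equation}
Consequently all $P_i$ and $v_i$ lie in $A$, and $v_1,\dots,v_k$ is a triangular
family.
\end{ppsn}

\begin{proof}
We first show that the orthogonal complement of $\sum_{j<i}z_j\clh_j$ is $\clh_i$.
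It clearly contains $\clh_i$. Conversely, let $\xi$ be orthogonal to $z_j\clh_j$ for
all $j<i$. If $\xi\in\clh_j$ with $j<i$, then $z_j^*\xi$ is orthogonal to $\clh_j$
and, by (A1), belongs to $\clh_j$. So $z_j^*\xi=0$ and $\xi\in\clh_{j+1}$. Starting
from $\clh_1=\clh$, we reach $\xi\in\clh_i$.

Now let $\xi\in\clh_i$. Since $\|P_iz_i\xi\|$ is the distance from $z_i\xi$ to
$\clh_i^\perp$, condition (A2) gives
\[
 \|y_i\xi\|^2=\inf_{\xi_j\in\clh_j}\Big\|z_i\xi+\sum_{j<i}z_j\xi_j\Big\|^2
 \geq\delta\|\xi\|^2 .
\]
By (A1) we have $z_i^*P_i=P_iz_i^*P_i$, that is, $y_i=P_iy_iP_i$. So $y_i$ is an
operator on $\clh_i$ which is bounded below, extended by zero on $\clh_i^\perp$.
This gives the invertibility and the first two formulas in (\ref{recursion}). The
range of $v_i$ is $y_i\clh_i$, and its orthogonal complement in $\clh_i$ is
$\clh_i\cap\ker y_i^*=\clh_i\cap\ker z_i^*=\clh_{i+1}$. This gives the third formula.

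Since $P_1=1$, induction shows that $P_i,v_i\in A$. Since $P_{k+1}=0$, summing the
third formula gives $P_i=\sum_{j\geq i}v_jv_j^*$, so the family is triangular.
\end{proof}

\begin{rmrk}\label{natural}
Starting from $P_1=1$, the recursion (\ref{recursion}) builds $v_i$ from
$z_1,\dots,z_i$ by algebraic operations and inverse square roots of positive
invertible elements. It is therefore preserved by unital $*$-homomorphisms. If every
$z_j$ is multiplied by $\lambda\in\bbbt$, then $P_i$ is unchanged and $v_i$ is
multiplied by $\lambda$.
\end{rmrk}

\section{The subalgebra $C^*(v_1,\dots,v_k)$}

We keep the setting of Proposition \ref{family}. Write $B=C^*(v_1,\dots,v_k)$ and
$x=z_kz_k^*$, and note that $B$ contains every $P_i$. We need two more conditions.
\begin{itemize}
\item[(A3)] Each $z_i^*z_j$ is a linear combination of the products $z_lz_m^*$.
\item[(A4)] $xz_j=c_jz_jx$ for all $j$, where $0<c_j<1$ for $j<k$ and $c_k=1$.
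\end{itemize}

\begin{ppsn}\label{ideal}
Assume {\rm (A1)--(A4)}. Then
\begin{itemize}
\item[{\rm (i)}] $x$ lies in the ideal of $B$ generated by $P_k$;
\item[{\rm (ii)}] $B$ contains the ideal of $A$ generated by $z_k$.
\end{itemize}
\end{ppsn}

\begin{proof}
(i) The adjoint of (A4) is $z_j^*x=c_jxz_j^*$. So the self-adjoint operator $x$
leaves each $\clh_i$ invariant and commutes with each $P_i$. Hence $xy_j=c_jy_jx$,
and $x$ commutes with $y_j^*y_j$. By (\ref{recursion}) we get $xv_j=c_jv_jx$. Also
$v_kv_k^*=P_k$, and $xP_k=P_k$ because $\sum_jz_jz_j^*=1$. Therefore
\[
 x=x\sum_{j=1}^kv_jv_j^*=P_k+\Phi(x),\qquad\mbox{where }\
 \Phi(a)=\sum_{j<k}c_j\,v_jav_j^* .
\]
The $v_j$ have orthogonal ranges and $c_j<1$ for $j<k$, so $\|\Phi\|<1$. Thus
\begin{equation}\label{series}
 x=\sum_{m=0}^\infty\Phi^m(P_k)
\end{equation}
with convergence in norm. This proves (i).

(ii) We claim that $P_kAP_k\subset B$. We have $y_ky_k^*=P_kxP_k=P_k$, so $y_k$ is a
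partial isometry and equals $v_k$. Hence
\[
 P_kz_k=v_kP_k,\qquad P_kz_j=0\quad(j<k).
\]
It follows that $P_k\mu\in B$ for every word $\mu$ in $z_1,\dots,z_k$, the empty word
included. By (A3), adjoints can be moved to the right in any product of generators
and their adjoints. So the elements $\mu\nu^*$, with $\mu$ and $\nu$ words in
$z_1,\dots,z_k$, span a dense subspace of $A$. Since
$P_k\mu\nu^*P_k=(P_k\mu)(P_k\nu)^*\in B$, the claim follows.

By (i) and the claim,
\[
 xAx\subset\overline{\rm span}\;B(P_kAP_k)B\subset B .
\]
If $a$ and $b$ are products of generators and their adjoints, then (A4) shows that
$ax^2b$ is a scalar multiple of $xabx$. Hence $B$ contains the ideal of $A$ generated
by $x^2=(z_kz_k^*)^2$, which is the ideal generated by $z_k$.
\end{proof}

\section{Quantum quaternion sphere}

We now recall the algebras $C(H_q^{2n})$ and $C_k^{2n}$ from \cite{Sau1,Sau2}, verify
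(A1)--(A4) and deduce the theorem. Fix $n\geq2$ and write $i'=2n+1-i$. For $i\leq n$,
put $\rho_i=-\rho_{i'}=n+1-i$ and $\epsilon_i=-\epsilon_{i'}=1$.

\begin{dfn}
$C(H_q^{2n})$ is the universal unital $C^*$-algebra with generators
$z_1,\dots,z_{2n}$ and relations
\begin{align}
z_iz_j &= qz_jz_i && (i>j,\ j\neq i'), \label{c1}\\
z_iz_{i'} &= q^2z_{i'}z_i-(1-q^2)\sum_{l>i}q^{i-l}z_lz_{l'} && (i>n), \label{c2}\\
z_i^*z_{i'} &= q^2z_{i'}z_i^*, \label{c3}\\
z_i^*z_j &= qz_jz_i^* && (j>i',\ j\neq i), \label{c4}\\
z_i^*z_j &= qz_jz_i^*+(1-q^2)\epsilon_i\epsilon_jq^{\rho_i+\rho_j}z_{i'}z_{j'}^*
 && (j<i',\ j\neq i), \label{c5}\\
z_i^*z_i &= z_iz_i^*+(1-q^2)\sum_{l>i}z_lz_l^* && (i>n), \label{c6}\\
z_i^*z_i &= z_iz_i^*+(1-q^2)\Big(q^{2\rho_i}z_{i'}z_{i'}^*+\sum_{l>i}z_lz_l^*\Big)
 && (i\leq n), \label{c7}\\
\sum_{i=1}^{2n}z_iz_i^* &= 1. \label{c8}
\end{align}
For $1\leq k\leq2n$, let $A_k^{2n}$ be its quotient by the ideal generated by
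$\{z_l:l>k\}$. We keep the name $z_i$ for the image of $z_i$. In particular,
$A_{2n}^{2n}=C(H_q^{2n})$.
\end{dfn}

The algebras $C_k^{2n}$ are defined as follows. Let $(u^a_b)$ be the fundamental
matrix of $SP_q(2n)$; the generator $z_l$ is realized as the entry $u^{2n}_{l'}$ of
its last row. Let $\pi_1,\dots,\pi_n:C(SP_q(2n))\rightarrow\scrt$ be the elementary
representations, whose formulas are listed in \cite{Sau2}. Of these formulas we need
only that $\pi_i(u^a_b)=0$ for $|a-b|>1$, and that
\begin{equation}\label{subdiagonal}
 \pi_i(u^{2n-i+1}_{2n-i})=-q^N,\quad \pi_i(u^{i+1}_i)=q^N\quad(i<n),\qquad
 \pi_n(u^{n+1}_n)=q^{2N}.
\end{equation}
Put $(i_1,\dots,i_{2n-1})=(1,2,\dots,n,n-1,\dots,1)$. The convolution product of
$\pi_{i_1},\dots,\pi_{i_{k-1}}$, twisted by the characters of the maximal torus,
gives a homomorphism
$\eta_k:C(H_q^{2n})\rightarrow C(\bbbt)\otimes\scrt^{\otimes(k-1)}$, called
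$\eta_{\omega_k}$ in \cite{Sau2}. Explicitly, $\eta_1(z_l)=\delta_{1l}\,t$ and
\begin{equation}\label{eta}
 \eta_k(z_l)=\sum_{b_1,\dots,b_{k-2}}t\otimes\pi_{i_1}(u^{2n}_{b_1})\otimes
 \pi_{i_2}(u^{b_1}_{b_2})\otimes\cdots\otimes\pi_{i_{k-1}}(u^{b_{k-2}}_{l'})
 \qquad(k\geq2).
\end{equation}
By definition, $C_k^{2n}=\eta_k(C(H_q^{2n}))$.

\begin{lmma}\label{rep}
The homomorphism $\eta_k$ factors through $A_k^{2n}$, and $\eta_k(z_k)\neq0$.
Moreover, $\bbbt$ has an action $\gamma$ on $C_k^{2n}$ with
$\gamma_\lambda(\eta_k(z_l))=\lambda\eta_k(z_l)$ for all $l$.
\end{lmma}

\begin{proof}
Rotation of the factor $C(\bbbt)$ gives $\gamma$. The other assertions are clear for
$k=1$, so let $k\geq2$. In a nonzero term of (\ref{eta}), the sequence
$2n,b_1,\dots,b_{k-2},l'$ drops by at most $1$ at each of its $k-1$ steps. So
$l'\geq k'$, and $\eta_k(z_l)=0$ for $l>k$. For $l=k$ it must drop by $1$ at every
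step. This leaves a single term, which by (\ref{subdiagonal}) is, up to sign, a tensor
product of $t$ and operators $q^N$ and $q^{2N}$. It is therefore nonzero.
\end{proof}

The next lemma contains all the computations with the relations.

\begin{lmma}\label{conditions}
Let $1\leq k\leq2n$ and represent $A_k^{2n}$ faithfully and unitally on a Hilbert
space $\clh$. Then $z_1,\dots,z_k$ satisfy {\rm (A1)--(A4)}, with $\delta=1-q^2$.
\end{lmma}

\begin{proof}
\textbf{(A1).} Let $j<i$. Then $z_iz_j$ is a linear combination of products $z_lz_m$
with $l\leq j$. For $j\neq i'$ this is (\ref{c1}). For $j=i'$, relation (\ref{c2}) and
downward induction on $i$ show that $z_iz_{i'}$ lies in the span of
$\{z_{m'}z_m:m\geq i\}$. Taking adjoints, we see that $z_j^*z_i^*$ vanishes on
$\clh_i$ for all $j<i$, as required.

\smallskip\noindent
\textbf{(A2).} Let $\xi_j\in\clh_j$ for $1\leq j\leq k$. Put
$\zeta_j=q^{\rho_j}z_{j'}^*\xi_j$ if $j\leq n$, and $\zeta_j=0$ if $j>n$. We claim that
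\begin{align}
 \langle z_i\xi_i,z_j\xi_j\rangle&=(1-q^2)\langle\zeta_i,\zeta_j\rangle
 \qquad(i<j),\label{offdiagonal}\\
 \|z_j\xi_j\|^2&=(1-q^2)\|\xi_j\|^2+q^2\|z_j^*\xi_j\|^2+(1-q^2)\|\zeta_j\|^2 .
 \label{diagonal}
\end{align}
For (\ref{offdiagonal}), expand $z_i^*z_j\xi_j$ by (\ref{c3})--(\ref{c5}). The term
$z_jz_i^*$ kills $\xi_j$, since $i<j$. The only other possible term is the last one in
(\ref{c5}), which ends in $z_{j'}^*$. If $j>n$, then $j'<j$, so this term also kills
$\xi_j$ and both sides of (\ref{offdiagonal}) vanish. If $j\leq n$, then (\ref{c5})
applies with $\epsilon_i\epsilon_j=1$, and this term contributes exactly
$(1-q^2)\langle\zeta_i,\zeta_j\rangle$. For (\ref{diagonal}), note that (\ref{c8})
gives $\sum_{l>j}\|z_l^*\xi_j\|^2=\|\xi_j\|^2-\|z_j^*\xi_j\|^2$, and substitute this
into (\ref{c6}) or (\ref{c7}).

Adding up (\ref{offdiagonal}) and (\ref{diagonal}), we obtain
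\begin{equation}\label{key}
 \Big\|\sum_jz_j\xi_j\Big\|^2=(1-q^2)\sum_j\|\xi_j\|^2+q^2\sum_j\|z_j^*\xi_j\|^2
 +(1-q^2)\Big\|\sum_j\zeta_j\Big\|^2 .
\end{equation}
The last two terms are nonnegative, which proves (A2).

\smallskip\noindent
\textbf{(A3).} This is immediate from (\ref{c3})--(\ref{c7}).

\smallskip\noindent
\textbf{(A4).} Take $i=k$ in the relations, and recall that $z_l=0$ for $l>k$. The sums
in (\ref{c2}), (\ref{c6}) and (\ref{c7}) vanish. So does the last term of (\ref{c5}),
where $j'>k$, and the term $z_{k'}z_{k'}^*$ of (\ref{c7}), where $k'>k$. Hence $z_k$ is
normal, and for $j<k$ we have
\[
 z_kz_j=d_jz_jz_k,\qquad z_k^*z_j=d_jz_jz_k^*,
\]
with $d_j=q^2$ if $j=k'$ and $d_j=q$ otherwise. Thus (A4) holds with $c_j=d_j^2$ for
$j<k$.
\end{proof}

Let $v_1,\dots,v_k\in A_k^{2n}$ be the triangular family supplied by Proposition
\ref{family}. We can now prove the theorem of \cite{Sau2}, with an explicit
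isomorphism.

\begin{thm}\label{main}
Let $q\in(0,1)$, $n\geq2$ and $1\leq k\leq2n$. Then both homomorphisms
\[
 C(S_0^{2k-1})\xrightarrow{\ w_i\mapsto v_i\ }A_k^{2n}\xrightarrow{\ \eta_k\ }C_k^{2n}
\]
are isomorphisms. In particular, $C_k^{2n}\cong C(S_0^{2k-1})$ and
\[
 C(H_q^{2n})\cong C(S_0^{4n-1})\cong C(S_q^{4n-1}).
\]
\end{thm}

\begin{proof}
We show by induction on $k$ that $B=C^*(v_1,\dots,v_k)$ is all of $A_k^{2n}$. By Lemma
\ref{conditions} and Proposition \ref{ideal}(ii), $B$ contains the ideal $J$ generated
by $z_k$. For $k=1$ we have $J=A_1^{2n}$. For $k>1$ we have
$A_k^{2n}/J=A_{k-1}^{2n}$, and by Remark \ref{natural} the quotient map takes
$v_1,\dots,v_{k-1}$ to the corresponding elements of $A_{k-1}^{2n}$. These generate
$A_{k-1}^{2n}$ by the induction hypothesis, so $B=A_k^{2n}$.

Thus both homomorphisms are onto, and it suffices to show that their composite is
injective. By Lemma \ref{rep} and Remark \ref{natural}, we have
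$\gamma_\lambda(\eta_k(v_i))=\lambda\eta_k(v_i)$. Since $\eta_k(z_k)\neq0$,
Proposition \ref{ideal}(i) gives $\eta_k(P_k)\neq0$. As $v_i^*v_i=P_i\geq P_k$, every
$\eta_k(v_i)$ is nonzero. Theorem \ref{uniqueness} now gives injectivity.

The case $k=2n$ is $C(H_q^{2n})\cong C(S_0^{4n-1})$. Finally, let $k\leq n$ and put
$z_l=0$ for $l>k$ in (\ref{c1})--(\ref{c8}). Every relation then becomes either trivial
or one of the relations (\ref{VS}), and all of the latter occur. So
$A_k^{2n}=C(S_q^{2k-1})$ for $k\leq n$. Applying the first part with $2n$ in place of
$n$, we get $C(S_q^{4n-1})=A_{2n}^{4n}\cong C(S_0^{4n-1})$.
\end{proof}

\begin{rmrk}
To include $q=0$, one must first remove the negative powers of $q$ from (\ref{c2}).
Downward induction on $i$ shows that the relations (\ref{c2}) are equivalent to
\[
 z_iz_{i'}=q^2z_{i'}z_i-(1-q^2)\sum_{l>i}q^{l-i}z_{l'}z_l\qquad(i>n).
\]
The exponents $\rho_i+\rho_j$ in (\ref{c5}) and $2\rho_i$ in (\ref{c7}) are positive.
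So we may now put $q=0$, and the relations become (\ref{VS}) with $q=0$ and $k=2n$.
Thus $C(H_0^{2n})=C(S_0^{4n-1})$, as in \cite{Sau2}. Together with Theorem \ref{main},
this shows that the $C^*$-algebras $C(H_q^{2n})$ and $C(S_q^{4n-1})$, for
$q\in[0,1)$, are all isomorphic to one another.
\end{rmrk}

\end{document}
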